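\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hp}{\mathsf H_p}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Inner products for all pairs of frequencies]
{Inner products of eigenfunctions over curves and hypersurfaces for all pairs of frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e_\la$ and $e_\mu$, $1\le\mu\le\la$, be normalized eigenfunctions on a compact Riemannian manifold. Xi showed that their inner product over a closed hypersurface $H$ is $O(\mu^{1/4})$ if $\mu<c\la$ with $c<1$ fixed. We remove this restriction and prove the bound $C_\eps\mu^{1/4}(\la/(1+\la-\mu))^{1/4+\eps}$ for every smooth $H$. One can take $\eps=0$ if $H$ is real analytic, totally geodesic or of finite type. In the last case the exponent of $\mu$ improves as well, and for each such $H$ the resulting bound is sharp for spectral clusters. For general smooth curves on $S^2$ the bound with $\eps=0$ is false, even with a subpolynomial loss. The proof rests on a restriction estimate that holds at all scales near the glancing set. We also disprove a conjecture of Galkowski on such estimates, and prove it up to an $\eps$ in the exponent.
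\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\ge2$ without boundary. The symbol $e_\la$ stands for any solution of
\[
-\Delta_ge_\la=\la^2e_\la,\qquad \|e_\la\|_{L^2(M)}=1,\qquad\la\ge0.
\]
Fix a smooth closed embedded hypersurface $H\subset M$, which is a closed curve when $n=2$. We study the size of
\[
\langle e_\la,e_\mu\rangle_H=\int_He_\la\overline{e_\mu}\,d\sigma,\qquad 0\le\mu\le\la.
\]
We begin with what is known.

\subsection{Periods, $L^2$-restrictions and Inner Products}
For $\mu=0$ the inner product is a period integral, and it is $O(1)$ by results of Good \cite{Good}, Hejhal \cite{Hej} and Zelditch \cite{Zel}. For $\mu=\la$ it is governed by the restriction theorem of Burq, G\'erard and Tzvetkov \cite{BGT} (see also Tataru \cite{Tat}). If $\Pi_j$, $j\ge1$, is the spectral projector of $\sqrt{-\Delta_g}$ for the interval $[j-1,j)$, this theorem states that
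\begin{equation}\label{bgt}
\|\Pi_jf\|_{L^2(H)}\le Cj^{\frac14}\|f\|_{L^2(M)}.
\end{equation}
The exponent drops to $\frac16$ when the second fundamental form of $H$ is definite \cite{BGT,Hu,HT}. For $n=2$, Oh and Ryu \cite{OR} found the sharp exponent for every curve, in terms of its order of contact with geodesics.

Xi \cite{Xi} connected the two problems by proving that, for fixed $c<1$,
\begin{equation}\label{xi}
|\langle e_\la,e_\mu\rangle_H|\le C_c(1+\mu)^{\frac14}\qquad\text{if }0\le\mu<c\la.
\end{equation}
For $c\la\le\mu\le\la$ his bound is $O(\la^{1/2})$, which comes from \eqref{bgt} and Cauchy--Schwarz. The related problem in which the second factor is an eigenfunction of $H$ was pursued in \cite{WX,WXZ}.

The two bounds differ by a factor $\la^{1/4}$, and the transition takes place as $\mu/\la\to1$. Spherical harmonics on the equator (see \S5.1) suggest that the correct estimate is
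\begin{equation}\label{clean}
|\langle e_\la,e_\mu\rangle_H|\le C(1+\mu)^{\frac14}\Big(\frac{1+\la}{1+\la-\mu}\Big)^{\frac14}.
\end{equation}

\subsection{Restriction near the Glancing Set}
Put $E_\la=1+\la^{-2}\Delta_H$. A wave that meets $H$ at a small angle $\theta$ has its trace in the spectral region $E_\la\sim\theta^2$. Following work of Christianson, Hassell and Toth \cite{CHT} and Tacy \cite{Tacy} on Neumann data, Galkowski \cite{Gal} proved that $(E_\la)_+^{1/4+\eps}e_\la$ is bounded in $L^2(H)$ when $H$ is curved or totally geodesic. For general $H$ his estimates cover the region $E_\la\gtrsim\la^{-2/3}$, which in our problem corresponds to gaps $\la-\mu\gtrsim\la^{1/3}$. In the remark following his Theorem 2, he conjectured an endpoint estimate for all $H$ and all scales. It asserts in particular that
\begin{equation}\label{galconj}
\big\|\one_{\{E_\la\ge2/\la\}}E_\la^{1/4}e_\la\big\|_{L^2(H)}\le C.
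\end{equation}

\subsection{Inner Products for All Pairs of Frequencies}
Given a unit speed geodesic near $H$, let $x(t)$ be its signed distance to $H$. We say that $H$ has \emph{finite type} if there is a $k$ such that $x(0),\dot x(0),\dots,x^{(k)}(0)$ never vanish simultaneously. The least such $k$ is the \emph{type} of $H$. Type $2$ means that the second fundamental form is definite. We call $H$ \emph{analytic} if $M$, $g$ and $H$ are real analytic.

\begin{theorem}\label{thm1}
Let $H$ be a smooth closed hypersurface. For every $\eps>0$ and all $0\le\mu\le\la$,
\begin{equation}\label{main}
|\langle e_\la,e_\mu\rangle_H|\le C_\eps(1+\mu)^{\frac14}\Big(\frac{1+\la}{1+\la-\mu}\Big)^{\frac14+\eps}.
\end{equation}
If $H$ is analytic, totally geodesic or of finite type, then \eqref{clean} holds.
\end{theorem}

This contains \eqref{xi}, and it gains a power of $\la$ over Cauchy--Schwarz as soon as $\la-\mu$ exceeds any fixed positive power of $\la$. For finite type one can do better, even in the range of \eqref{xi}.

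\begin{theorem}\label{thm2}
Let $H$ have type $k$, and put $\alpha_k=\frac{k-1}{4k-2}$. For all $0\le\mu\le\la$,
\begin{equation}\label{finite}
|\langle e_\la,e_\mu\rangle_H|\le C(1+\mu)^{\alpha_k}\min\Big\{(1+\la)^{\alpha_k},\Big(\frac{1+\la}{1+\la-\mu}\Big)^{\frac14}\Big\}.
\end{equation}
\end{theorem}

The case $\mu=\la$ extends the $L^2$ estimate of \cite{OR} to all dimensions. We prove both theorems for quasimodes, measured in the norm
\[
\|u\|_{(\la)}=\|u\|_{L^2(M)}+\la^{-1}\|(\Delta_g+\la^2)u\|_{L^2(M)},\qquad\la\ge1.
\]
They therefore hold for spectral clusters, and with a smooth weight in the integral.

The equator of $S^n$ attains \eqref{clean} whenever the two degrees have the same parity. In fact our lossless bounds are attained on every hypersurface to which they apply. Let $B(i,j)$ be the supremum of $|\langle u,v\rangle_H|$ over unit vectors $u$ and $v$ in the ranges of $\Pi_i$ and $\Pi_j$.

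\begin{theorem}\label{thm3}
Let $H$ be analytic, totally geodesic or of finite type. Put $\alpha=\alpha_k$ if $H$ has type $k$, and $\alpha=\frac14$ if $H$ is not of finite type. There is a constant $C$ such that, whenever $m\ge C$ and $s\ge Cm^{1-2\alpha}$, one can find integers $i\sim m$ and $j$ with $|j^2-i^2|\sim s^2$ and
\[
B(i,i)\sim i^{2\alpha},\qquad B(i,j)\sim\min(i,j)^\alpha\Big(\frac{\max(i,j)}{|i-j|}\Big)^{\frac14}.
\]
\end{theorem}

Up to constants, this range of $s$ consists of all gaps for which the second term of the minimum in \eqref{finite} is the smaller one. On $S^n$ each nonzero $\Pi_j$ projects onto a single eigenspace, so there the bounds are attained by eigenfunctions.

For general smooth curves, on the other hand, the $\eps$ in \eqref{main} is necessary.

\begin{theorem}\label{thm4}
{\rm(a)} Let $\mathcal L\ge1$ be a function with $\mathcal L(t)=O_\eps(t^\eps)$ as $t\to\infty$, for all $\eps>0$. There are a smooth closed embedded curve $\gamma\subset S^2$ and eigenfunctions $e_{\la_j},e_{\mu_j}$, $\mu_j<\la_j$, such that
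\[
|\langle e_{\la_j},e_{\mu_j}\rangle_\gamma|\ge j\,\mathcal L(\la_j)\,(1+\mu_j)^{\frac14}\Big(\frac{1+\la_j}{1+\la_j-\mu_j}\Big)^{\frac14}.
\]
Moreover, \eqref{galconj} fails for $\gamma$ and $e_{\la_j}$.

{\rm(b)} Take any sequence of pairs $(\la,\mu)$ with $\la-\mu\to\infty$ and $\mu/\la\to1$. There are a smooth closed embedded curve $\gamma$ in the flat torus $\mathbb T^2$ and, along a subsequence, functions with $\|u\|_{(\la)}=\|v\|_{(\mu)}=1$ such that
\[
|\langle u,v\rangle_\gamma|\,\mu^{-\frac14}\Big(\frac{\la}{\la-\mu}\Big)^{-\frac14}\to\infty.
\]
\end{theorem}

So for quasimodes, \eqref{clean} holds on all smooth curves in exactly two regimes: $\mu<c\la$, and $\la-\mu=O(1)$. A contrast between the smooth and analytic cases was recently found by Wang and Zhang \cite{WZ} for the logarithm in the codimension two restriction theorem. They too use a phase space transform for the upper bound and glue oscillating arcs for the counterexample.

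\subsection{A Restriction Estimate at All Scales}
In \S2 we define a quantity $N_H(\theta)\ge1$ which measures how often a geodesic can cross $H$ at an angle comparable to $\theta$ or larger. It is always $O_\eps(\theta^{-\eps})$, and it is bounded in the three cases named in Theorem \ref{thm1}.

\begin{theorem}\label{thm5}
Let $H$ be a smooth closed hypersurface, $\la\ge1$ and $\la^{-1/2}\le\theta\le1$. Then
\begin{equation}\label{glance}
\big\|\one_{\{|E_\la|\ge\theta^2\}}(1+|E_\la|)^{\frac12}u\big\|_{L^2(H)}\le C\Big(\frac{N_H(\theta)}\theta\Big)^{\frac12}\|u\|_{(\la)}.
\end{equation}
Consequently, for $0<\eps\le\frac14$,
\begin{equation}\label{weighted}
\big\|(|E_\la|+\la^{-1})^{\frac14+\eps}u\big\|_{L^2(H)}\le C_\eps\|u\|_{(\la)}.
\end{equation}
\end{theorem}

Thus Galkowski's conjecture is false, but becomes true when $\frac14$ is replaced by any slightly larger exponent.

{\bf Remark:} The estimates for bands of normal frequency stated in \cite{Tacy} and \cite[Lemma 3.1]{Gal} contain no factor corresponding to $N_H$. We do not use them. Theorem \ref{thm4} and the argument of \S4 show that this factor cannot be omitted from \eqref{glance}.

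As in \cite{Tacy,Gal}, we decompose according to the normal frequency. Each piece is controlled by a flux identity of Rellich type and by the wave packet transform of C\'ordoba and Fefferman \cite{CF}, used in the manner of Smith \cite{Smith} and Tataru \cite{Tat2}. The main difficulty is to pass from normal to tangential frequency below the scale $\la^{-2/3}$. We do this by applying the classical Lipschitz truncation to the cutoff, along the geodesic flow.

In \S2 we collect the facts we need about geodesics and wave packets. Theorem \ref{thm5} is proved in \S3, and Theorems \ref{thm1} and \ref{thm2} in \S4. Sharpness is treated in \S5 and the counterexamples in \S6. In \S7 we list some questions that we leave open.

Constants may depend on $(M,g)$ and $H$. Throughout, $\phi$ is a fixed even smooth function with $0\le\phi\le1$, $\phi=1$ on $[-1,1]$ and $\supp\phi\subset[-2,2]$. Summing \eqref{bgt} over $j$ with Cauchy--Schwarz gives
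\begin{equation}\label{bgtq}
\|u\|_{L^2(H)}\le C\la^{\frac14}\|u\|_{(\la)}.
\end{equation}

\section{A reduction to geodesics}
\subsection{Geodesics near $H$}
Fix $\delta_0>0$ such that the signed distance to $H$, defined locally up to sign, is smooth on the $2\delta_0$-neighborhood of $H$. For a unit speed geodesic $\gamma$ and $\tau>0$ let
\[
I_\gamma(\tau)=\{t\in[0,1]:|x(t)|\le\min(\tau,\delta_0),\ |\dot x(t)|\le\tau\},
\]
and define
\[
t_H(\tau)=\sup_\gamma|I_\gamma(\tau)|,\quad V(\tau)=\sup_\gamma\int_{I_\gamma(\tau)}|\ddot x|\,dt,\quad N_H(\theta)=1+\sup_{\tau\ge\theta}\frac{V(\tau)}\tau.
\]
We write $N=N_H$. Since $V$ is bounded and nondecreasing,
\begin{equation}\label{mono}
N(\theta)\text{ is nonincreasing and }\theta N(\theta)\text{ is nondecreasing.}
\end{equation}

\begin{lemma}\label{geom}
{\rm(i)} For every $\eps>0$ we have $N(\theta)\le C_\eps\theta^{-\eps}$, $0<\theta\le1$.

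{\rm(ii)} If $H$ is analytic, totally geodesic or of finite type, then $N$ is bounded.

{\rm(iii)} If $H$ has type $k$, then $t_H(\tau)\le C\tau^{1/(k-1)}$.
\end{lemma}

\begin{proof}
Only small $\tau$ need be considered.

(i) Fix an integer $d\ge2$ and cut $[0,1]$ into intervals $I$ of length $T\sim\tau^{1/d}$. If $I$ meets $I_\gamma(\tau)$, let $q$ be a Taylor polynomial of $\dot x$ on $I$ of degree $d-1$. Then $|\dot x-q|\le C_d\tau$ and $|\ddot x-\dot q|\le C_d\tau/T$ on $I$. As $q$ has at most $d$ intervals of monotonicity,
\[
\int_{I\cap I_\gamma(\tau)}|\ddot x|\,dt\le C_d\tau+\int_{\{t\in I:\,|q|\le(C_d+1)\tau\}}|\dot q|\,dt\le C_d'\tau.
\]
Hence $V(\tau)\lesssim_d\tau^{1-1/d}$.

(ii) Regard $x_j=x^{(j)}(0)$ as a function on the unit sphere bundle. The compact set $\mathcal G=\{x_0=x_1=0\}$ is a submanifold with defining functions $x_0,x_1$. We claim that for some $d\ge2$,
\begin{equation}\label{tame}
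|x_d|\le C\max_{j<d}|x_j|\quad\text{near }\mathcal G.
\end{equation}
For type $k$, take $d=k+1$, so that the maximum is bounded below. If $H$ is totally geodesic, then $x_2$ vanishes on $\mathcal G$ and we take $d=2$. In the analytic case, the ring of germs at a point of $\mathcal G$ is Noetherian, so near that point some $x_d$ lies in the ideal $(x_0,\dots,x_{d-1})$. Differentiating along the flow, so do all later $x_j$. Compactness gives \eqref{tame}.

Cut $[0,1]$ into intervals $I$ of a small fixed length. Suppose $t_0\in I\cap I_\gamma(\tau)$ and put $A=\max_{j<d}|x^{(j)}(t_0)|$. By \eqref{tame} and Gronwall's inequality, on $I$ we have $|x^{(j)}|\le CA$ for $j\le d$ and $|x^{(j)}-x^{(j)}(t_0)|\le A/2$ for $j<d$. If $A\le\tau$, then $|\ddot x|\le C\tau$ on $I$. If $A>\tau$, the maximum is attained at some $j\ge2$, and $|x^{(j)}|\ge A/2$ on $I$. By Rolle's theorem $\dot x$ then has at most $d$ intervals of monotonicity in $I$, and each contributes at most $2\tau$. Thus $V(\tau)\le C\tau$.

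(iii) Here $A\gtrsim1$, so the second alternative holds with $2\le j\le k$. The standard sublevel set estimate for $\dot x$ gives $|I\cap I_\gamma(\tau)|\lesssim\tau^{1/(j-1)}\le\tau^{1/(k-1)}$.
\end{proof}

\subsection{Wave Packets}
Let $h=\la^{-1}$. We work in a patch $\mathcal O$ of Fermi coordinates $X=(x,y)\in\R\times\R^{n-1}$, in which $|x|<\delta_0$, $H=\{x=0\}$ and the metric is $dx^2+g_{ij}(x,y)dy^idy^j$. After shrinking $\mathcal O$, extend $(g^{ij})$ to a uniformly positive matrix on $\R^n$ which is constant outside a compact set. Put
\begin{gather*}
P=(hD_x)^2+R(x)-1,\qquad R(x)=\sum hD_{y_i}\,g^{ij}(x,y)\,hD_{y_j},\\
p=\xi^2+r(x,y,\eta)-1,\qquad r=\sum g^{ij}\eta_i\eta_j.
\end{gather*}
On $\mathcal O$, the operator $P$ differs from $-h^2\Delta_g-1$ by $h$ times a first order operator in $hD$. Also $\|h\nabla u\|_{L^2(M)}\lesssim\|u\|_{(\la)}$. So if we multiply a function with $\|u\|_{(\la)}\le1$ by a fixed cutoff, we obtain a function $u$, supported in a fixed compact subset of $\mathcal O$, with
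\begin{equation}\label{quasi}
\|u\|+h^{-1}\|Pu\|\lesssim1.
\end{equation}
We assume \eqref{quasi} until the last step of \S3. Unmarked norms are $L^2$ norms in all free variables, and $v(x)$ denotes the function $v(x,\cdot)$. Let $\Hp$ be the Hamilton field of $p$ and $\Phi_t$ its flow. The set $Z=\{|p|\le\frac12\}$ is invariant.

Fix $\varphi(x,y)=\varphi_1(x)\varphi_2(y)\in\mathcal S(\R^n)$ with $\|\varphi\|=1$, where $\hat\varphi_1$ and $\hat\varphi_2$ are supported in balls of radius $\frac12$ about $0$. For $z=(X_0,\Xi)=(x_0,y_0,\xi,\eta)$ put
\[
\varphi_z(X)=h^{-\frac n4}e^{i(X-X_0)\cdot\Xi/h}\varphi(Y),\qquad Y=h^{-\frac12}(X-X_0).
\]
The map $Wu(z)=(2\pi h)^{-n/2}\langle u,\varphi_z\rangle$ is an isometry into $L^2(\R^{2n})$, with adjoint $W^*G=(2\pi h)^{-n/2}\int G(z)\varphi_z\,dz$. We write
\[
U=Wu,\qquad u_a=W^*(aU).
\]

Call $S$ a \emph{packet operator} if it is defined like $W^*$, with $\varphi(Y)$ replaced by a profile $\psi(z;Y)$ that stays in a fixed bounded subset of $\mathcal S(\R^n)$. The corresponding packets satisfy $|\langle\psi_z,\psi_{z'}\rangle|\le C_K(1+h^{-1/2}|z-z'|)^{-K}$ for all $K$. By Schur's test, packet operators are uniformly bounded on $L^2$.

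\begin{lemma}\label{transport}
If $\mathfrak m\ge0$ is measurable and supported in $Z$, then
\begin{equation}\label{avg}
\int\mathfrak m|U|^2\,dz\lesssim\operatorname*{ess\,sup}_z\int_0^1\mathfrak m(\Phi_tz)\,dt.
\end{equation}
Moreover, there are a packet operator $S$ and a function $F$ with $\|F\|_{L^2(Z)}\lesssim1$ such that, for every Lipschitz function $a$ with compact support in $Z$,
\begin{equation}\label{comm}
Pu_a=-ihW^*\big((\Hp a)U\big)+hW^*(aF)+hS(aU).
\end{equation}
\end{lemma}

\begin{proof}
Applying $P$ to $\varphi_z$ replaces its profile by
\[
\big(p(z)+h^{\frac12}(p_X\cdot Y+p_\Xi\cdot D_Y)\big)\varphi+h\psi(z;Y),
\]
where $\psi(z;\cdot)$ is bounded in $\mathcal S$ for $z\in Z$, by Taylor's formula. Applying $ih\Hp$ in the variable $z$ replaces the profile by $(\Xi\cdot p_\Xi+h^{1/2}(p_X\cdot Y+p_\Xi\cdot D_Y))\varphi$. Thus, with the real function $q=p-\Xi\cdot p_\Xi$,
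\begin{equation}\label{packet}
P\varphi_z=(ih\Hp+q)\varphi_z+h\psi_z,\qquad z\in Z.
\end{equation}
Let $S$ be the packet operator with profile $\one_Z\psi$. Pairing \eqref{packet} with $u$ gives
\begin{equation}\label{ode}
(-ih\Hp+q)U=hF\ \text{ on }Z,\qquad F=h^{-1}WPu-S^*u.
\end{equation}
Hence $|U(\Phi_tz)|\le|U(z)|+\int_0^1|F(\Phi_sz)|\,ds$ for $z\in Z$ and $0\le t\le1$. The flow preserves volume, so $\int\mathfrak m|U|^2=\int_Z\int_0^1(\mathfrak m|U|^2)(\Phi_tz)\,dt\,dz$, and \eqref{avg} follows. For \eqref{comm}, integrate \eqref{packet} against $aU$, integrate by parts, and use \eqref{ode}.
\end{proof}

\begin{lemma}\label{trace}
Let $\theta\ge h^{1/2}$, let $S$ be a packet operator, and let $G$ be supported in $\{|\xi|\le4\theta\}$. For $j=0,2$,
\begin{equation}\label{bern}
\|((hD_x)^jSG)(0)\|\lesssim\theta^j(\theta/h)^{\frac12}\|G\|.
\end{equation}
If in addition $|x_0|\ge\theta$ on the support of $G$, then
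\begin{equation}\label{tail}
\|((hD_x)^jSG)(0)\|\lesssim\theta^{j-\frac12}\|G\|.
\end{equation}
\end{lemma}

\begin{proof}
The operator $hD_x$ acts on profiles as $\xi+h^{1/2}D_{Y_1}$. So $hD_xSG=\theta S'G$ for a packet operator $S'$, and it suffices to treat $j=0$. The inequality $\|v(0)\|^2\le2\|v\|\|\partial_xv\|$ now gives \eqref{bern}. On $\{x=0\}$ we have $1=-h^{1/2}Y_1/x_0$. Absorbing $Y_1$ into the profile and $h^{1/2}/x_0$ into $G$ gains a factor $h^{1/2}/\theta$, which gives \eqref{tail}.
\end{proof}

Fix $\chi\in C_0^\infty(T^*\mathcal O)$, supported in $Z$, with $0\le\chi\le1$ and $\chi=1$ near the part of $\{p=0\}$ lying over $\supp u$. The Weyl symbol of $W^*\chi W$ is the convolution of $\chi$ with a Schwartz function of integral one at scale $h^{1/2}$. It therefore equals $1+O(h^\infty)$ near that set. The semiclassical elliptic estimate (see \cite[Appendix E]{DZ}) gives $\|u-u_\chi\|_{H^2_h}\lesssim h$, where $H_h^k$ is the Sobolev space defined with $hD$. By the trace theorem,
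\begin{equation}\label{ell}
\|(u-u_\chi)(0)\|_{H^1_h}\lesssim h^{\frac12}.
\end{equation}
If $a$ is supported in $\supp\chi$, the semiclassical Fourier transform of $u_a$ has bounded support, and so
\begin{equation}\label{H1}
\|u_a(0)\|_{H^1_h}\lesssim\|u_a(0)\|.
\end{equation}

Finally, for $\theta\ge h^{1/2}$ define
\begin{gather*}
a_\theta=\chi\,\phi(x_0/\theta)\,\phi(\xi/\theta),\qquad\Omega_\theta=\{z\in\supp\chi:|x_0|,|\xi|\le4\theta\},\\
\omega=1+\theta^{-1}|\partial_xr(x_0,y_0,\eta)|.
\end{gather*}
Along the flow, $\dot x_0=2\xi$ and $\dot\xi=-\partial_xr$. Hence $|\Hp a_\theta|\lesssim\omega\one_{\Omega_\theta}$. A trajectory that meets $\supp\chi$ is, for a fixed time before and after, a geodesic of $M$ with speed $2\sqrt{1+p}\in[\sqrt2,\sqrt6]$. Since $V(6\theta)\le6\theta N(\theta)$, we obtain for every $z$
\begin{equation}\label{orbit}
\int_{-1}^2(\omega\one_{\Omega_\theta})(\Phi_tz)\,dt\lesssim N(\theta),\qquad\int_0^1\one_{\Omega_\theta}(\Phi_tz)\,dt\lesssim t_H(6\theta).
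\end{equation}

\section{Restriction near the glancing set: Proof of Theorem \ref{thm5}}
We first estimate the contribution of a single dyadic range of angles.

\begin{lemma}\label{flux}
For $\theta\ge h^{1/2}$ and $j=0,2$,
\[
\|((hD_x)^ju_{a_{2\theta}-a_\theta})(0)\|\lesssim\theta^{j-\frac12}N(\theta)^{\frac12}.
\]
\end{lemma}

\begin{proof}
Write $a_{2\theta}-a_\theta=c_0+c_++c_-$, where
\begin{align*}
c_0&=\chi\,[\phi(x_0/2\theta)-\phi(x_0/\theta)]\,\phi(\xi/\theta),\\
c_\pm&=\chi\,\phi(x_0/2\theta)\,[\phi(\xi/2\theta)-\phi(\xi/\theta)]\one_{\{\pm\xi>0\}}.
\end{align*}
The term $c_0$ is handled by \eqref{tail}. The other two are symmetric, so let $c=c_+$, $v=u_c$ and $A=\max_x\|v(x)\|$, and let the maximum be attained at $x_*$.

The semiclassical Fourier transform of $v$ in $x$ is supported in $[\theta/2,9\theta/2]$. Bernstein's inequality, applied to $x\mapsto\langle v(x),f\rangle$ for unit vectors $f$, gives
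\[
\|(hD_x-\tfrac52\theta)v(x)\|\le2\theta A,\qquad\|(hD_x)^2v(x)\|\lesssim\theta^2A.
\]
So it suffices to prove $\theta A^2\lesssim N(\theta)$. The first inequality shows that the flux $J(x)=\re\langle hD_xv(x),v(x)\rangle$ satisfies $J(x_*)\ge\frac12\theta A^2$. Because $R(x)$ is symmetric, $J'(x)=-h^{-1}\im\langle Pv(x),v(x)\rangle$. Integrating over $x>x_*$ and using \eqref{comm}, we get
\begin{equation}\label{fluxineq}
\theta A^2\lesssim1+\big|\big\langle\one_{\{x>x_*\}}W^*((\Hp c)U),W^*(cU)\big\rangle\big|.
\end{equation}

We claim that for $G_1,G_2$ supported in $\supp\chi$,
\begin{equation}\label{schur}
|\langle\one_{\{x>x_*\}}W^*G_1,W^*G_2\rangle|\lesssim\|\omega^{-\frac12}G_1\|\,\|\omega^{\frac12}G_2\|.
\end{equation}
Put $w=(x_0,y_0,\eta)\in\R^{2n-1}$ and let $\widetilde G_l(w)$ be the $L^2$ norm of $G_l$ in $\xi$. Expand the left side using $\varphi=\varphi_1\varphi_2$. The $y$-integral is an inner product of two packets in $\R^{n-1}$, which decays rapidly in $h^{-1/2}|(y_0,\eta)-(y_0',\eta')|$. The product of the two factors $\varphi_1$ decays rapidly in $h^{-1/2}|x_0-x_0'|$, uniformly in $x$. In the remaining integrals over $x,\xi,\xi'$ we use Cauchy--Schwarz in $x$ and Plancherel's theorem. This bounds the left side of \eqref{schur} by
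\[
C_Kh^{-\frac{2n-1}2}\iint(1+h^{-\frac12}|w-w'|)^{-K}\,\widetilde G_1(w)\widetilde G_2(w')\,dw\,dw'.
\]
The weight $\omega$ depends only on $w$. Since $\theta\ge h^{1/2}$, on the supports it satisfies $\omega(w)\lesssim(1+h^{-1/2}|w-w'|)\,\omega(w')$. Schur's test gives \eqref{schur}.

Now $|\Hp c|\lesssim\omega\one_{\Omega_\theta}$ and $|c|\le\one_{\Omega_\theta}$. By \eqref{fluxineq}, \eqref{schur}, \eqref{avg} and \eqref{orbit},
\[
\theta A^2\lesssim1+\int_{\Omega_\theta}\omega|U|^2\,dz\lesssim N(\theta).\qedhere
\]
\end{proof}

We would like to say that $E_\la$ is of size $\theta^2$ on the trace of $u_{a_\theta}$. However, $\Hp a_\theta$ can be so large that the first term in \eqref{comm} is not under control. The next lemma removes the part of $a_\theta$ that causes this.

\begin{lemma}\label{lip}
Let $L\ge1$. There is a Lipschitz function $b$ with $0\le b\le a_\theta$ such that, for almost every $z$,
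\[
\int_0^1|a_\theta-b|^2(\Phi_tz)\,dt\lesssim\frac{N(\theta)}L,\qquad\int_0^1|\Hp b|^2(\Phi_tz)\,dt\lesssim LN(\theta).
\]
\end{lemma}

\begin{proof}
Put $b(z)=\inf_{s\in\R}\,[a_\theta(\Phi_sz)+L|s|]$. Since $0\le a_\theta\le1$, only $|s|\le1$ matters. Thus $b$ is Lipschitz, $0\le b\le a_\theta$, and $|\Hp b|\le L$ almost everywhere.

Fix $z$, and write $a(t)=a_\theta(\Phi_tz)$ and $b(t)=b(\Phi_tz)$. By \eqref{orbit}, $\int_{-1}^2|\dot a|\lesssim N(\theta)$. If $t\in[0,1]$ and $b(t)<a(t)$, then $|\int_t^{t+s}\dot a|>L|s|$ for some $0<|s|\le1$. The Hardy--Littlewood maximal function of $\dot a\one_{[-1,2]}$ therefore exceeds $L$ at $t$. By the weak $(1,1)$ inequality,
\[
|\{t\in[0,1]:b(t)\ne a(t)\}|\lesssim N(\theta)/L.
\]
This proves the first bound. On this set we use $|\dot b|^2\le L^2$. Almost everywhere on its complement $\dot b=\dot a$, so that $|\dot b|^2\le L|\dot a|$. The second bound follows.
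\end{proof}

\begin{proposition}\label{split}
Let $\la\ge1$, $h=\la^{-1}$, $h^{1/2}\le\theta\le1$ and $\|u\|_{(\la)}\le1$. Then $u|_H=f_0+f_1$, where
\begin{gather}
\|f_0\|_{H^1_h(H)}+\theta^{-2}\|E_\la f_1\|_{L^2(H)}\lesssim\big(N(\theta)/\theta\big)^{\frac12},\label{s1}\\
\|f_1\|^2_{L^2(H)}\lesssim\la\theta\,t_H(6\theta).\label{s2}
\end{gather}
\end{proposition}

\begin{proof}
By a partition of unity we may assume that we are in the setting of \eqref{quasi}. Let $b$ be given by Lemma \ref{lip} with $L=\theta^2/h$, and put
\[
f_1=u_b(0),\qquad f_0=(u-u_\chi)(0)+u_{\chi-a_\theta}(0)+u_{a_\theta-b}(0).
\]

\emph{The estimate for $f_0$.} The first term is covered by \eqref{ell}. For the other two, \eqref{H1} lets us work in $L^2$. We have $\chi-a_\theta=\sum_\tau(a_{2\tau}-a_\tau)$, a finite sum over $\tau=\theta,2\theta,4\theta,\dots$. Lemma \ref{flux} and \eqref{mono} give
\[
\|u_{\chi-a_\theta}(0)\|\lesssim\sum_\tau\tau^{-\frac12}N(\tau)^{\frac12}\lesssim\theta^{-\frac12}N(\theta)^{\frac12}.
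\]
By \eqref{bern}, \eqref{avg} and Lemma \ref{lip}, for $j=0,2$,
\begin{equation}\label{bad}
\|((hD_x)^ju_{a_\theta-b})(0)\|^2\lesssim\theta^{2j}\,\frac\theta h\,\frac{N(\theta)}L=\theta^{2j-1}N(\theta).
\end{equation}
The case $j=0$ completes the estimate for $f_0$.

\emph{The estimates for $f_1$.} Since $0\le b\le\one_{\Omega_\theta}$, \eqref{s2} follows from \eqref{bern}, \eqref{avg} and \eqref{orbit}. Next,
\begin{equation}\label{Ef}
(1-R(0))f_1=((hD_x)^2u_{a_\theta})(0)-((hD_x)^2u_{a_\theta-b})(0)-(Pu_b)(0).
\end{equation}
We show that each term on the right has norm $O(\theta^{3/2}N(\theta)^{1/2})$. For the second term this is \eqref{bad}.

For the first term, choose $\theta_0=2^{-l}\theta\in[h^{1/2},2h^{1/2})$ and write $a_\theta=a_{\theta_0}+\sum_\tau(a_{2\tau}-a_\tau)$, summing over $\tau=\theta_0,2\theta_0,\dots,\theta/2$. By \eqref{bern}, Lemma \ref{flux} and \eqref{mono}, its norm is at most a constant times
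\[
\theta_0^{\frac32}+\sum_\tau\tau\,(\tau N(\tau))^{\frac12}\lesssim\theta^{\frac32}N(\theta)^{\frac12}.
\]

For the third term we use \eqref{comm}. The functions $(\Hp b)U$, $bF$ and $bU$ are supported in $\Omega_\theta$. So \eqref{bern}, \eqref{avg} and Lemma \ref{lip} give
\[
\|(Pu_b)(0)\|^2\lesssim\frac\theta h\,h^2\big(LN(\theta)+1\big)\lesssim\theta^3N(\theta).
\]

To return to $H$, multiply $f_0$ and $f_1$ by a fixed cutoff $\zeta(y)$ which is supported in the patch and equals $1$ on the support of $u(0)$. The difference between $E_\la(\zeta f_1)$ and $\zeta(1-R(0))f_1$ has norm at most $Ch\|f_1\|_{H^1_h}$. By \eqref{H1} and \eqref{bern}, this is $O((h\theta)^{1/2})=O(\theta^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
The operator $(1+|E_\la|)^{1/2}$ is bounded from $H^1_h(H)$ to $L^2(H)$. Also $(1+|E|)^{1/2}\le2\theta^{-2}|E|$ whenever $|E|\ge\theta^2$. So \eqref{glance} follows from \eqref{s1}.

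For \eqref{weighted}, use \eqref{bgtq} on the spectral region $|E_\la|\le\la^{-1}$, and \eqref{glance} with $\theta=1$ on $|E_\la|\ge1$. A dyadic region $|E_\la|\sim\theta^2$ between these contributes $O(\theta^{2\eps}N(\theta)^{1/2})$, which is summable by Lemma \ref{geom}(i).
\end{proof}

\section{Inner products: Proof of Theorems \ref{thm1} and \ref{thm2}}
Let $\alpha=\frac14$ for general $H$, and $\alpha=\alpha_k$ if $H$ has type $k$. Then
\begin{equation}\label{lin}
\|u\|_{L^2(H)}\lesssim\la^\alpha\|u\|_{(\la)}.
\end{equation}
In the first case this is \eqref{bgtq}. In the second, Proposition \ref{split} and Lemma \ref{geom} bound the square of the left side by $C(\theta^{-1}+\la\theta^{k/(k-1)})\|u\|^2_{(\la)}$, and we take $\theta=\la^{-2\alpha_k}$.

We shall prove that for $1\le\mu\le\la$,
\begin{equation}\label{bil}
|\langle u,v\rangle_H|\lesssim\mu^\alpha\Big(\frac{N(\theta)}\theta\Big)^{\frac12}\|u\|_{(\la)}\|v\|_{(\mu)},\qquad\theta=\Big(\frac{1+\la-\mu}\la\Big)^{\frac12}.
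\end{equation}
Since $\|e_\la\|_{(1+\la)}\le3$, both theorems follow from \eqref{bil} applied to the pair $(1+\la,1+\mu)$, together with Lemma \ref{geom} and \eqref{lin}.

Normalize $\|u\|_{(\la)}=\|v\|_{(\mu)}=1$. If $\la-\mu\le2$, then $\theta^{-1/2}\sim\la^{1/4}$, and \eqref{bil} follows from \eqref{lin}. Suppose that $\la-\mu>2$. Let $\Pi^H$ be the spectral projector of $\sqrt{-\Delta_H}$ for $[0,\frac{\la+\mu}2]$. Then
\begin{equation}\label{two}
|\langle u,v\rangle_H|\le\|\Pi^Hu\|_{L^2(H)}\|v\|_{L^2(H)}+\|u\|_{L^2(H)}\|(1-\Pi^H)v\|_{L^2(H)}.
\end{equation}

On the range of $\Pi^H$ we have $E_\la\ge\tau^2$, where $\tau^2=\frac{\la-\mu}{2\la}$. Note that $\la^{-1/2}\le\tau\le1$ and $\tau\ge\theta/2$. By \eqref{glance} and \eqref{mono}, $\|\Pi^Hu\|_{L^2(H)}\lesssim(N(\theta)/\theta)^{1/2}$. With \eqref{lin} for $v$, this handles the first term.

On the range of $1-\Pi^H$ we have $|E_\mu|\ge\frac{\la-\mu}\mu$ and $(1+|E_\mu|)^{1/2}\ge\frac\la{2\mu}$. We apply \eqref{glance} at frequency $\mu$ with the parameter $\min\{1,(\frac{\la-\mu}\mu)^{1/2}\}$, which is at least $\max\{\tau,\mu^{-1/2}\}$. This gives
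\[
\|(1-\Pi^H)v\|_{L^2(H)}\lesssim\frac\mu\la\Big(\frac{N(\theta)}\theta\Big)^{\frac12}.
\]
As $\la^\alpha\cdot\mu/\la\le\mu^\alpha$, the second term in \eqref{two} also satisfies \eqref{bil}. \qed

\section{Sharpness of Theorems \ref{thm1} and \ref{thm2}}
\subsection{The Equator of $S^n$}
We use the same kind of pair as in \cite[\S5]{Xi}. Let $t$ be the height above the equator $H=S^{n-1}$, and let $Y_m$ be a normalized spherical harmonic of degree $m$ on $H$. For $\ell=m+2q$ and $\beta=m+\frac{n-1}2$, let $e_{\ell,m}$ be the $L^2$-normalization of $C^{(\beta)}_{2q}(t)(1-t^2)^{m/2}Y_m$. This is a spherical harmonic of degree $\ell$ on $S^n$, so its frequency is $\ell+O(1)$.

The formulas for the norm and central value of a Gegenbauer polynomial \cite[\S4.7]{Sz}, with the duplication formula, give $e_{\ell,m}|_H=\pm\kappa_{\ell,m}Y_m$, where
\[
\kappa_{\ell,m}^2=\frac{2q+\beta}\pi\,\frac{\Gamma(q+\beta)\,\Gamma(q+\frac12)}{\Gamma(q+\beta+\frac12)\,\Gamma(q+1)}\sim\Big(\frac{1+\ell}{1+\ell-m}\Big)^{\frac12}.
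\]
Thus $|\langle e_{\ell,m},e_{m,m}\rangle_H|=\kappa_{\ell,m}\kappa_{m,m}$ is comparable to the right side of \eqref{clean}, uniformly in $m$ and $q$.

\subsection{Proof of Theorem \ref{thm3}}
Since $\|\Pi_jf\|_{(j)}\le3\|f\|$, the upper bounds follow from \eqref{lin} and \eqref{bil}. For the lower bounds we start from the usual Knapp example, and use the upper bounds to locate its spectral mass.

If $H$ has type $k$, some geodesic has $x(t)=O(t^k)$. Otherwise $H$ contains a geodesic segment. Indeed, by compactness some geodesic is tangent to $H$ to infinite order, and $H$ is analytic or totally geodesic. Put
\[
T=cm^{4\alpha-1},\qquad\rho=(T/m)^{\frac12}\sim m^{2\alpha-1}.
\]
If $c>0$ is small and fixed, this geodesic satisfies $|x(t)|\le\rho/2$ and $|\dot x(t)|\lesssim\rho/T$ for $|t|\le2T$. In Fermi coordinates $(t,y)$ along the geodesic, let
\[
w=(T\rho^{n-2})^{-\frac12}e^{imt}\phi(t/T)\phi(|y|/\rho),\qquad w'=\phi(sx)\,w,
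\]
where $x$ is the signed distance to $H$. We may assume $s\ge\rho^{-1}$. Then $w'=w$ on $H$ and $\|w\|_{L^2(H)}\sim1$.

In these coordinates the metric is Euclidean up to $O(|y|^2)$, and $\langle\nabla x,\nabla t\rangle=\dot x(t)+O(|y|)$. Hence
\[
\rho^2|(\Delta_g+m^2)w|+\rho|\langle\nabla x,\nabla w\rangle|\lesssim(T\rho^{n-2})^{-\frac12}.
\]
The supports of $w$ and $w'$ have volumes $O(T\rho^{n-1})$ and $O(T\rho^{n-2}/s)$. Therefore, with norms taken over $M$,
\begin{equation}\label{knapp}
\|w\|+\rho^2\|(\Delta_g+m^2)w\|\lesssim\rho^{\frac12},\qquad\|w'\|+s^{-2}\|(\Delta_g+m^2)w'\|\lesssim s^{-\frac12}.
\end{equation}

\emph{Choice of $i$.} For $\tau\gg\rho^{-1}$ there are $O(\tau^2/(m+\tau))$ integers $i$ with $|i^2-m^2|\sim\tau^2$. By \eqref{lin}, \eqref{knapp} and Cauchy--Schwarz,
\[
\sum_{|i^2-m^2|\sim\tau^2}\|\Pi_iw\|_{L^2(H)}\lesssim(m+\tau)^{\alpha-\frac12}\,\tau\,\rho^{\frac12}(\rho\tau)^{-2}\lesssim(\rho\tau)^{-1}.
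\]
So for a large constant $C_1$, the sum of $|\langle\Pi_iw,w\rangle_H|$ over $|i^2-m^2|\le C_1\rho^{-2}$ is at least $\frac12\|w\|_{L^2(H)}^2$. It has $O(T^{-1})$ terms, and $\|w\|\lesssim\rho^{1/2}$. Thus for one such $i$, the unit vector $v=\Pi_iw/\|\Pi_iw\|$ satisfies
\[
|\langle v,w\rangle_H|\gtrsim(T/\rho)^{\frac12}\sim m^\alpha.
\]
In particular $i\sim m$ and $B(i,i)\ge\|v\|_{L^2(H)}^2\gtrsim m^{2\alpha}$.

\emph{Choice of $j$.} Since $w'=w$ on $H$,
\begin{equation}\label{sumrule}
m^\alpha\lesssim\sum_jB(i,j)\|\Pi_jw'\|.
\end{equation}
The second bound in \eqref{knapp} also holds with $i^2$ in place of $m^2$. The upper bound $B(i,j)^2\lesssim m^{2\alpha}(\frac{i+j}{1+|i-j|})^{1/2}$ gives
\[
\sum_{|j^2-i^2|\le\tau^2}B(i,j)^2\lesssim m^{2\alpha}\tau\qquad\text{for }\tau\ge m^{\frac12}.
\]
By Cauchy--Schwarz, the terms of \eqref{sumrule} with $|j^2-i^2|\le\delta s^2$ contribute $O(\delta^{1/4}m^\alpha)$, provided $\delta s^2\ge m$. A dyadic block $|j^2-i^2|\sim\tau^2\gg s^2$ contributes $O((s/\tau)^{3/2}m^\alpha)$.

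Fix $\delta$ small, and then take the constant $C$ in the theorem large enough that $\delta s^2\ge m$. Then \eqref{sumrule} remains true when the sum is restricted to $\delta s^2<|j^2-i^2|<s^2/\delta$. There are $O(s^2/(m+s))$ such $j$, and $\|w'\|\lesssim s^{-1/2}$. So one of them satisfies
\[
B(i,j)\gtrsim m^\alpha\Big(\frac{m+s}s\Big)^{\frac12}\gtrsim\min(i,j)^\alpha\Big(\frac{\max(i,j)}{|i-j|}\Big)^{\frac14}.\qquad\qed
\]

\section{Oscillating curves: Proof of Theorem \ref{thm4}}
Both curves are graphs of functions $f=\sum_{j\ge1}f_j$ on $\R/2\pi\mathbb Z$, with $f_j$ supported in $I_j=(2^{-j},2^{1-j})$. We shall arrange that $\|f_j\|_{C^j}\le2^{-j}$, so that $f$ is smooth. Fix $\zeta_j\in C_0^\infty(I_j)$ with $0\le\zeta_j\le1$ and $\zeta_j=1$ on an open interval $I_j'$. Also fix $\tilde\zeta_j\in C_0^\infty(I_j')$ with $0\le\tilde\zeta_j\le1$ and $\tilde\zeta_j=1$ on an open interval $I_j''$. Positive constants $c_j,C_j$ may depend on these cutoffs, but not on the parameters chosen below.

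\subsection{The Sphere $S^2$}
Let $\vartheta$ be the latitude and $\varphi$ the longitude. The normalized highest weight harmonic is $Q_\ell=\kappa_\ell\cos^\ell\vartheta\,e^{i\ell\varphi}$, with $\kappa_\ell\sim\ell^{1/4}$. For large integers $K_j$, to be chosen inductively, put
\[
\ell_j=K_j^{4j},\qquad m_j=\ell_j-2K_j,\qquad f_j(\varphi)=\ell_j^{-\frac12}\zeta_j(\varphi)\cos(K_j\varphi).
\]
Then $\|f_j\|_{C^j}\le C_jK_j^{-j}\le2^{-j}$. Let $\gamma$ be the curve $\vartheta=f(\varphi)$, and take $e_{\la_j}=Q_{\ell_j}$ and $e_{\mu_j}=Q_{m_j}$.

The $f_k$ have disjoint supports and $e^{2iK_j\varphi}$ has mean zero. Hence $\langle e_{\la_j},e_{\mu_j}\rangle_\gamma=\kappa_{\ell_j}\kappa_{m_j}\sum_kJ_{jk}$, where
\[
J_{jk}=\int_{I_k}e^{2iK_j\varphi}\Big[(\cos f_k)^{\ell_j+m_j}\big(\cos^2f_k+f_k'^2\big)^{\frac12}-1\Big]d\varphi.
\]
If $k<j$, the bracket converges in $L^1$ as $K_j\to\infty$, so $J_{jk}\to0$ by the Riemann--Lebesgue lemma. If $k>j$, then $J_{jk}\to0$ as $K_k\to\infty$ with $K_j$ fixed. If $k=j$, the bracket is $\exp(-\zeta_j^2\cos^2(K_j\varphi))-1+o(1)$ uniformly, and so
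\[
J_{jj}\to-A_j:=\frac1{2\pi}\int_{I_j}\int_0^{2\pi}\cos(2\tau)\,e^{-\zeta_j(\varphi)^2\cos^2\tau}\,d\tau\,d\varphi\qquad\text{as }K_j\to\infty.
\]
Since $2\cos^2\tau=1+\cos2\tau$, the inner integral is negative wherever $\zeta_j\ne0$. Thus $A_j>0$.

If the $K_j$ grow fast enough, we therefore have $|\sum_kJ_{jk}|\ge A_j/2$ for all $j$, and $|\langle e_{\la_j},e_{\mu_j}\rangle_\gamma|\gtrsim A_j\la_j^{1/2}$. The right side of \eqref{clean} is comparable to $\la_j^{1/2}K_j^{-1/4}$. As $K_j^{1/4}\sim\la_j^{1/(16j)}$, the ratio exceeds $j\mathcal L(\la_j)$ once $K_j$ is large. This proves the first assertion of (a).

We turn to \eqref{galconj}, writing $K=K_j$ and $\ell=\ell_j$. Fix a nonzero smooth $2\pi$-periodic function $\psi\ge0$ supported where $|\sin|\ge\frac12$, and put $F=\tilde\zeta_j(\varphi)\psi(K\varphi)e^{i\ell\varphi}$. Then $\|F\|_{L^2(\gamma)}\lesssim1$ and $\langle Q_\ell,F\rangle_\gamma\ge c_j\ell^{1/4}$. If $s$ denotes arc length, then on $I_j'$
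\[
\ell\,\frac{d\varphi}{ds}=\ell\,(\cos^2f+f'^2)^{-\frac12}=\ell-\tfrac12K^2\sin^2(K\varphi)+O(1),
\]
and the $k$-th derivative of this function is $O(K^{2+k})$.

Let $\mathcal B=[\ell-K^2,\ell-K^2/16]$. For $\nu\notin\mathcal B$, the phase $\ell\varphi-\nu s$ has derivative of size $\gtrsim K^2+|\nu-\ell|$ on $\supp F$. Two integrations by parts give
\[
\Big|\int_\gamma Fe^{-i\nu s}\,ds\Big|\le C_jK^2(K^2+|\nu-\ell|)^{-2}.
\]
So the part of $F$ with frequencies outside $\mathcal B$ has norm at most $C_j/K$. Since $\|Q_\ell\|_{L^2(\gamma)}\lesssim\ell^{1/4}$, for large $K$ the part of $Q_\ell|_\gamma$ with frequencies in $\mathcal B$ has norm at least $c_j\ell^{1/4}$. At these frequencies $E_{\la_j}\sim K^2/\ell$. The left side of \eqref{galconj} is therefore at least $c_jK_j^{1/2}$, and we may require this to exceed $j$. \qed

\subsection{The Flat Torus $\mathbb T^2$}
Here the curve is a staircase. A single wave $u$ crosses all the steps, while $v$ is a sum of beams, each focused on one step.

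Use coordinates $(s,t)$ on $\mathbb T^2=(\R/2\pi\mathbb Z)^2$. Fix a smooth $1$-periodic function $\Psi$ with $\Psi(\tau)=\tau$ for $|\tau|\le\frac14$. At stage $j$, first choose a large number $K$, and then a pair $(\la,\mu)$ from the sequence. Define
\[
\vartheta=\arccos(\mu/\la)\sim\Big(\frac{\la-\mu}\la\Big)^{\frac12},\qquad\rho=\frac\vartheta K,\qquad f_j(s)=\frac{\tan\vartheta}K\,\zeta_j(s)\Psi(Ks).
\]
Along the sequence, $\vartheta\to0$ and $\mu\vartheta^2\to\infty$. So we can choose the pair with $\vartheta$ small, $\|f_j\|_{C^j}\le2^{-j}$ and $\mu\vartheta^2\ge K^3$. Let $\gamma$ be the curve $t=f(s)$, and put
\[
u=\rho^{-\frac12}\tilde\zeta_j(s)\phi(20t/\rho)e^{i\la s}.
\]
Since $\la\rho^2\ge1$, we have $\|u\|_{(\la)}\le C_j$.

For each integer $k$ with $k/K\in I_j''$, let $(s',t')$ be the Cartesian coordinates centered at $(k/K,0)$ and rotated through the angle $\vartheta$. Define
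\begin{gather*}
A(s',t')=(\mu K)^{\frac14}(1+iKs')^{-\frac12}\exp\Big(-\frac{\mu Kt'^2}{2(1+iKs')}\Big),\\
v_k=e^{i\la k/K}\,\tilde\zeta_j(s)\,\phi(20t'/\rho)\,e^{i\mu s'}A(s',t').
\end{gather*}
The function $A$ solves $2i\mu\partial_{s'}A+\partial_{t'}^2A=0$. Hence $\|\partial_{t'}^lA(s',\cdot)\|$ is a constant multiple of $(\mu K)^{l/2}$, and $\|\partial_{s'}^2A(s',\cdot)\|\lesssim K^2$. It follows that
\[
\|v_k\|_{(\mu)}\le C_j\big(1+\mu^{-1}[K^2+\rho^{-1}(\mu K)^{\frac12}+\rho^{-2}]\big)\le C_j.
\]
The $v_k$ are supported in parallel strips $|t'|\le\rho/10$ whose axes are $K^{-1}\sin\vartheta$ apart. Their supports are disjoint, so $v=K^{-1/2}\sum_kv_k$ satisfies $\|v\|_{(\mu)}\le C_j$.

On the support of $u\overline{v_k}$ we have $|s-k/K|\sin\vartheta\le|t|+|t'|\le\rho/5$, and so $|s-k/K|\le1/(4K)$. In this region $\gamma$ coincides with the line $t'=0$, on which $\la s=\la k/K+\mu s'$. Thus on $\gamma$,
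\[
u\overline{v_k}=\rho^{-\frac12}\tilde\zeta_j(s)^2\phi(20t/\rho)\,\overline{A(s',0)}.
\]
Here $|Ks'|\le\frac12$, so $\re A(s',0)\gtrsim(\mu K)^{1/4}$. It follows that $\re\langle u,v_k\rangle_\gamma\gtrsim\rho^{-1/2}(\mu K)^{1/4}K^{-1}$. There are at least $c_jK$ values of $k$, and therefore
\[
|\langle u,v\rangle_\gamma|\ge c_jK^{\frac14}\mu^{\frac14}\vartheta^{-\frac12}.
\]
Taking $K$ large in terms of $j$ and normalizing $u$ and $v$ proves (b). \qed

\section{Further Comments}
\subsection{The Endpoint Weight}
When $N_H$ is bounded, \eqref{glance} gives \eqref{galconj} on each dyadic spectral interval. This is all that Theorem \ref{thm1} requires, but it gives \eqref{galconj} itself only up to a factor $(\log\la)^{1/2}$. We have not decided whether this factor can be removed for analytic $H$.

\subsection{Large Gaps and Curvature}
The eigenfunctions in Theorem \ref{thm4}(a) have $\la-\mu=\la^{o(1)}$. For gaps of polynomial size, our counterexamples are quasimodes, and we do not know whether exact eigenfunctions can violate \eqref{clean} there. Also, our arguments use the geodesic flow only for bounded times. They do not address the logarithmic gain under curvature assumptions proposed in \cite[\S7]{Xi}.

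\end{document}
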